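\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Separating sums from exponentials in $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the patterns $\{x,y,x+y,xy\}$ and $\{x,y,xy,x^y\}$ occurs in a single color of every finite coloring of the natural numbers. This leaves the question of whether addition can be combined with exponentiation. We show that it cannot: there is a finite coloring in which $x+y$ and $x^y$ have the same color only when $x=y=2$. The proof reduces the problem to a uniform bound on the number of perfect powers lying near the powers of a given integer, which we obtain by the hypergeometric method. As a corollary we determine exactly which subfamilies of $\{x,y,x+y,xy,x^y\}$ are partition regular.
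\end{abstract}
\maketitle

\section{Introduction}

We construct a finite coloring of $\N=\{1,2,\dots\}$ that gives $x+y$ and $x^y$ different colors whenever these two numbers are different. The construction applies to a wider class of pairs of the form $\{x+f(y),x^{g(y)}\}$.

\subsection{Historical background and motivation}

Much of arithmetic Ramsey theory asks how far the basic operations on $\N$ can be combined inside one cell of a finite partition. We use the following terminology, which disregards coincidences such as $2+2=2^2$.

\begin{definition}
A finite family $\mathcal F$ of functions $\N^2\to\N$ is \emph{Ramsey} if for every finite coloring of $\N$ and every $n_0\in\N$ there are $x,y\geq n_0$ such that the set $\{F(x,y):F\in\mathcal F\}$ is monochromatic.
\end{definition}

Each of the three basic operations gives a Ramsey family on its own. For $\{x,y,x+y\}$ this is Schur's theorem \cite{Schur}, and the case of $\{x,y,xy\}$ follows by restricting the coloring to the powers of $2$. The family $\{x,y,x^y\}$ is harder. Sisto \cite{Sisto} treated two colors, and Sahasrabudhe \cite{Sah} treated any number of colors (see \cite{DR} for another proof and \cite{Sah2} for systems of exponential equations).

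Two of the three ways of pairing these operations are also understood. For multiplication and exponentiation, Sahasrabudhe \cite{Sah} showed that $\{x,y,xy,x^y\}$ is Ramsey. The problem for addition and multiplication goes back to Hindman \cite{Hindman}. Moreira \cite{Moreira} proved that $\{x+y,xy\}$, and indeed $\{x,x+y,xy\}$, is Ramsey. Bowen and Sabok \cite{BS} and Alweiss \cite{Alweiss} obtained the full pattern $\{x,y,x+y,xy\}$ in colorings of $\Q$, and a recent preprint of OpenAI \cite{OpenAI} obtains it in colorings of $\N$. For sums and quotients see \cite{DLMRV}.

The third pairing, of addition with exponentiation, behaves differently. The full pattern $\{x,y,x+y,x^y\}$ is easy to exclude: color a number by its residue modulo $4$ and by whether it is a fourth power. In a monochromatic quadruple $4$ divides $y$, so $x^y$ is a fourth power. Then $x$, $y$ and $x+y$ are all fourth powers, which Fermat showed to be impossible. This argument needs the colors of $x$ and $y$, and it says nothing about the exponential counterpart of Moreira's theorem.

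\begin{question}\label{q_main}
Is the family $\{x+y,x^y\}$ Ramsey?
\end{question}

No coloring by residue classes can give a negative answer, since one may take $x$ and $y$ divisible by the modulus. We know of no earlier treatment of Question~\ref{q_main}.

\subsection{Main results}

Our main result is a negative answer in a more general form.

\begin{theorem}\label{thm_main}
Let $f$ and $g$ be non-constant polynomials with non-negative integer coefficients. Suppose that there is an integer $q\geq2$ such that
\begin{equation}\label{eq_hyp}
x+f(y)\not\equiv x^{g(y)}\pmod q\quad\text{for all $x,y\in\N$ with $\gcd\big(g(y),q\big)=1$.}
\end{equation}
Then there is a finite coloring of $\N$ in which, for all $x,y\in\N$, the numbers $x+f(y)$ and $x^{g(y)}$ are either equal or differently colored.
\end{theorem}

When $y$ is odd, $x+y$ and $x^y$ have opposite parity. So \eqref{eq_hyp} holds for $f(y)=g(y)=y$ and $q=2$. The only solution of $x+y=x^y$ in $\N$ is $x=y=2$, and we obtain:

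\begin{corollary}\label{cor_pair}
There is a finite coloring of $\N$ in which $x+y$ and $x^y$ have the same color only when $x=y=2$.
\end{corollary}

\begin{example}
Theorem~\ref{thm_main} also applies to the following pairs:
\begin{enumerate}
\item $\{x+y^j,\ x^{y^k}\}$ for any $j,k\in\N$, with $q=2$;
\item $\{x+cy,\ x^y\}$ for any $c\in\N$ not divisible by $6$, with $q=6$, since $x^y\equiv x\pmod 6$ for odd $y$;
\item $\{x+f(y),\ x^{2y}\}$ for any $f$ as in the theorem, with $q=2$, since \eqref{eq_hyp} is then vacuous.
\end{enumerate}
\end{example}

Together with the positive results of \cite{OpenAI} and \cite{Sah}, Corollary~\ref{cor_pair} settles all combinations of the three operations.

\begin{corollary}\label{cor_class}
A subfamily of $\{x,y,x+y,xy,x^y\}$ is Ramsey if and only if it does not contain both $x+y$ and $x^y$.
\end{corollary}

We describe the proof in the case of Corollary~\ref{cor_pair}. Coloring by parity forces $y$ to be even. Then $x^y$ is a square, and one more two-coloring forces $x+y$ to be a square too. If $y$ is larger than a small power of $x$, then $x^y$ is roughly one exponential larger than $x+y$, and a coloring by size separates them.

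The difficulty lies with small $y$. A number $w=v^M$ can be written as $x^y$ in a different way for each divisor $d$ of $M$, so it must be separated from all the numbers $v^d+M/d$, and there are unboundedly many of these. We prove that in the relevant range at most four of them are squares, whatever $v$ and $M$ are. A greedy coloring then finishes the proof. The bound comes from off-diagonal Pad\'e approximation, following the method that Beukers \cite{Beukers} introduced for the generalized Ramanujan--Nagell equation (see also \cite{BB}). We prove the version that we need from scratch.

Section~\ref{sec_notation} fixes notation and records two coloring lemmas. Section~\ref{sec_reduction} reduces Theorem~\ref{thm_main} to a Diophantine statement, Theorem~\ref{thm_dioph}, which is proved in Section~\ref{sec_proof}. Section~\ref{sec_appl} contains the proof of Corollary~\ref{cor_class} and bounds on the number of colors. Section~\ref{sec_ext} discusses the hypothesis \eqref{eq_hyp}.

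\section{Notation and preliminary lemmas}\label{sec_notation}

\subsection{Perfect powers and binomial series}\label{subsec_binom}

Every integer $w\geq2$ can be written uniquely as $w=v^M$, where $M\in\N$ and $v\geq2$ is not a perfect power. The solutions of $x^e=w$ in $\N$ are then given by $x=v^d$ with $de=M$.

For real $\beta$ and an integer $n\geq0$ we write $\binom\beta n=\beta(\beta-1)\cdots(\beta-n+1)/n!$. This is an integer when $\beta\in\Z$, and it has absolute value at most $1$ when $0\leq\beta\leq1$. If $\ell$ is prime and $j\in\Z$, then $\binom{j/\ell}n$ is a $p$-adic integer for every prime $p\neq\ell$, and its denominator divides $\ell^nn!$. The exponent of $\ell$ in $n!$ is at most $n$, so
\begin{equation}\label{eq_integral}
(1+\ell^2t)^{j/\ell}\in\Z[[t]].
\end{equation}

\subsection{Two coloring lemmas}

The first lemma is the usual greedy coloring.

\begin{lemma}\label{lem_greedy}
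If every vertex of a graph on $\N$ has at most $k$ neighbors smaller than itself, then the graph has a proper coloring with $k+1$ colors.
\end{lemma}

\begin{proof}
Color the numbers in increasing order, giving each one a color that none of its smaller neighbors has.
\end{proof}

The second lemma colors by order of magnitude. This is a standard device for excluding non-linear patterns (cf.\ \cite{CGS,Sah}).

\begin{lemma}\label{lem_scale}
Let $\delta>0$ and $K\geq1$. There are $Z\in\N$ and a $3$-coloring of $\N$ in which $z$ and $w$ have different colors whenever
$$z\geq Z\qquad\text{and}\qquad 2^{z^\delta}\leq w\leq z^{z^K}.$$
\end{lemma}

\begin{proof}
Let $\varphi(z)=2^{z^\delta}$. Choose $Z$ such that $\varphi(z)\geq2z$ and $\varphi(\varphi(z))\geq z^{z^K}$ for all real $z\geq Z$. Put $t_0=Z$ and $t_{i+1}=\varphi(t_i)$. Give the integers in $[t_i,t_{i+1})$ the color $i\bmod3$, and color those below $Z$ arbitrarily. If $z\in[t_i,t_{i+1})$ and $w$ is as in the statement, then
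$$t_{i+1}\leq\varphi(z)\leq w\leq\varphi(\varphi(z))<t_{i+3}.$$
So $w$ has color $i+1$ or $i+2$ modulo $3$.
\end{proof}

\section{A reduction to a Diophantine statement}\label{sec_reduction}

We deduce Theorem~\ref{thm_main} from the following result. It says that if two powers of $v$ both lie just below an $\ell$-th power, then their exponents can be neither close together nor far apart.

\begin{theorem}\label{thm_dioph}
Let $\ell$ be a prime and let $v\geq2$ be an integer. Let $d<d'$ be natural numbers with $d\equiv d'\pmod\ell$, put $X=v^d$, and let $h,h'$ be integers. Assume that
$$X\geq\ell^{400},\qquad d'\leq X^{1/2},\qquad 1\leq h'\leq h\leq X^{1/12}.$$
If $v^d+h$ and $v^{d'}+h'$ are both $\ell$-th powers, then
$$1+\frac{5\ell}{12}<\frac{d'}d<1+4\ell.$$
\end{theorem}

It is essential for us that these bounds do not depend on $v$, $h$ or $h'$. Theorem~\ref{thm_dioph} is proved in Section~\ref{sec_proof}. For the rest of this section, fix $f$, $g$ and $q$ as in Theorem~\ref{thm_main}. Both $f$ and $g$ are strictly increasing on $\N$, and $f(y),g(y)\geq y$.

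\subsection{Counting critical pairs}

Let $\ell$ be a prime dividing $q$. Call a pair $(x,y)\in\N^2$ \emph{$\ell$-critical} if
$$g(y)\geq2,\qquad x\geq q^{400},\qquad \max\{f(y),g(y)\}\leq x^{1/12},$$
and $x+f(y)$ is an $\ell$-th power.

\begin{lemma}\label{lem_count}
Let $w=v^M$ with $v\geq2$ not a perfect power, and let $\ell$ be a prime dividing $q$. For each residue class modulo $\ell$, there are at most four $\ell$-critical pairs $(x,y)$ such that $x^{g(y)}=w$ and $x=v^d$ with $d$ in that class.
\end{lemma}

\begin{proof}
Such a pair satisfies $d\,g(y)=M$, so it is determined by $d$. Suppose that there are five such pairs $(x_i,y_i)$, with $x_i=v^{d_i}$ and $d_1<\dots<d_5$. Then $y_1>\dots>y_5$. For $i<j$ we therefore have
$$1\leq f(y_j)\leq f(y_i)\leq x_i^{1/12},\qquad d_j\leq M=d_i\,g(y_i)\leq x_i^{1/12}\log_2x_i\leq x_i^{1/2}.$$
So Theorem~\ref{thm_dioph} applies with $(d,d',h,h')=\big(d_i,d_j,f(y_i),f(y_j)\big)$. Use its lower bound for consecutive indices and its upper bound for $(i,j)=(1,5)$. This gives
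$$\Big(1+\frac{5\ell}{12}\Big)^4<\frac{d_5}{d_1}<1+4\ell.$$
The left side is at least $1+\frac53\ell+\frac{25}{24}\ell^2+\frac{125}{432}\ell^3$, which exceeds $1+4\ell$ for $\ell\geq2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{subsec_mainproof}

Form a graph on $\N$ by joining $x+f(y)$ to $x^{g(y)}$ whenever $(x,y)$ is $\ell$-critical for some prime $\ell\mid q$. For such a pair, $x+f(y)\leq2x<x^2\leq x^{g(y)}$. By Lemma~\ref{lem_count}, each vertex has at most $4\sum_{\ell\mid q}\ell$ smaller neighbors, the sum being over primes. Lemma~\ref{lem_greedy} gives a proper finite coloring $\chi_1$ of this graph.

We have $f(y)\leq f(1)g(y)^{\deg f}$ and $g(y)\leq g(1)f(y)^{\deg g}$. Hence there is $K\in\N$ such that, for all $x,y\in\N$ with $g(y)\geq2$,
\begin{equation}\label{eq_K}
f(y)\leq g(y)^K\qquad\text{and}\qquad g(y)\leq\big(x+f(y)\big)^K.
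\end{equation}
Let $Z$ and the $3$-coloring $\chi_2$ be given by Lemma~\ref{lem_scale} for this $K$ and $\delta=1/(13K)$. Put $T=\max\{Z,2q^{400}\}$.

Give each $n<T$ a color of its own. Color each $n\geq T$ by the following data:
\begin{itemize}
\item the residue of $n$ modulo $q$;
\item the set of primes $\ell\mid q$ for which $n$ is an $\ell$-th power;
\item the pair $\big(\chi_1(n),\chi_2(n)\big)$.
\end{itemize}
This is a finite coloring. Let $z=x+f(y)$ and $w=x^{g(y)}$. It suffices to show that $z$ and $w$ have different colors when both are at least $T$.

Suppose instead that they have the same color. Since $w\geq T$, we have $x\geq2$. Since $z\equiv w\pmod q$, hypothesis \eqref{eq_hyp} gives a prime $\ell\mid q$ that divides $g(y)$. Thus $g(y)\geq2$ and $w$ is an $\ell$-th power. It follows that $z$ is an $\ell$-th power as well.

If $x<g(y)^{12K}$, then \eqref{eq_K} gives $z\leq2g(y)^{12K}\leq g(y)^{13K}$. Therefore
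$$2^{z^\delta}\leq2^{g(y)}\leq w\leq z^{z^K},$$
and so $\chi_2(z)\neq\chi_2(w)$.

If $x\geq g(y)^{12K}$, then \eqref{eq_K} gives $\max\{f(y),g(y)\}\leq x^{1/12}$. In particular $x\geq z/2\geq q^{400}$. The pair $(x,y)$ is then $\ell$-critical, and so $\chi_1(z)\neq\chi_1(w)$.

Both cases contradict our assumption. \qed

\section{Proof of Theorem~\ref{thm_dioph}}\label{sec_proof}

\subsection{Pad\'e approximants to the binomial series}

The polynomials in the next lemma are the classical hypergeometric Pad\'e approximants (cf.\ \cite{Beukers,BB}). We include a proof because we need a lower bound for the remainder as well as an upper bound.

\begin{lemma}\label{lem_pade}
Let $\ell$ be a prime, $L=\ell^2$ and $\alpha=1-1/\ell$. Let $a\geq b\geq1$ be integers and put $N=a+b+1$. There are polynomials $A$ and $B$ with
$$\deg A\leq a,\qquad\deg B\leq b,\qquad A(Lt),\,B(Lt)\in\Z[t],$$
such that $F(t)=(1+t)^\alpha B(t)$ satisfies, for $0<t\leq1/(4N)$,
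\begin{equation}\label{eq_pade}
|F(t)|\leq4^N\qquad\text{and}\qquad\tfrac12L^{-N}t^N\leq|F(t)-A(t)|\leq2^Nt^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=t\frac{d}{dt}$ and define
$$F(t)=\frac1{b!}\prod_{i=1}^b(a+i-\theta)\ (1+t)^{b+\alpha}.$$
If $p$ is a polynomial, then an operator $c-\theta$ sends $(1+t)^\beta p(t)$ to $(1+t)^{\beta-1}$ times a polynomial of degree at most $\deg p+1$. Hence $F(t)=(1+t)^\alpha B(t)$ for a polynomial $B$ of degree at most $b$.

Since $\theta t^n=nt^n$, we also have, for $|t|<1$,
$$F(t)=\sum_{n\geq0}c_nt^n,\qquad c_n=\binom{b+\alpha}n\binom{a+b-n}b.$$
The second binomial coefficient vanishes for $a<n<N$. Put $A(t)=\sum_{n\leq a}c_nt^n$, so that $F(t)-A(t)=\sum_{n\geq N}c_nt^n$. By \eqref{eq_integral}, $L^nc_n\in\Z$ for every $n$. So $A(Lt)$ has integer coefficients, and by \eqref{eq_integral} again, so does $B(Lt)=(1+Lt)^{-\alpha}F(Lt)$.

Multiplying the series for $(1+t)^b$ and $(1+t)^\alpha$ shows that $\big|\binom{b+\alpha}n\big|\leq2^b$ for every $n$. The coefficient $c_N=(-1)^b\binom{b+\alpha}N$ is not zero, so
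$$L^{-N}\leq|c_N|\leq2^b.$$
For $n\geq N$,
$$\left|\frac{c_{n+1}}{c_n}\right|=\frac{n-b-\alpha}{n+1}\cdot\frac{n-a}{n-a-b}\leq b+1\leq N.$$
Since $Nt\leq1/4$, it follows that $\sum_{n>N}|c_n|t^n\leq\frac13|c_N|t^N$. This gives both bounds for $|F(t)-A(t)|$.

Finally, $|c_n|\leq2^{a+2b}$ for $n\leq a$. Hence $|A(t)|\leq2^{a+2b+1}$ and $|F(t)|\leq2^{a+2b+1}+1\leq4^N$.
\end{proof}

\subsection{Outline of the proof}

Take $\ell=2$. Write $v^{d'}=Xs^2$, $X+h=u^2$ and $Xs^2+h'=u'^2$. The squares $(us)^2$ and $u'^2$ are distinct and differ by less than $hs^2$. This forces $s$ to be fairly large, which gives the lower bound for $d'/d$.

For the upper bound, put $t=h/X$. If $s$ is very large, then $uu'/(sX)$ is an extremely good rational approximation to $\sqrt{1+t}$. We compare it with the Pad\'e approximation $A(t)/B(t)$. Since $s$ and $X$ are powers of the same integer, the factor $sX$ clears many of the denominators in $A(t)$. This allows us to take $a$ much larger than $b$ at no cost. We choose $a$ and $b$ so that the Pad\'e approximation is the less accurate of the two, which makes the two rational numbers different. They are nevertheless closer together than their denominators allow.

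\subsection{Proof of Theorem~\ref{thm_dioph}}

Put
$$s=v^{(d'-d)/\ell}=X^\sigma,\qquad\text{where}\quad\sigma=\frac{d'-d}{\ell d}.$$
Then $s\geq2$ is an integer and $d'/d=1+\ell\sigma$. We must show that $5/12<\sigma<4$. Let $u,u'\in\N$ satisfy
$$u^\ell=X+h,\qquad u'^\ell=Xs^\ell+h'.$$

We have $(us)^\ell-u'^\ell=hs^\ell-h'>0$. Thus $u'\leq us-1$, and
$$hs^\ell>(us)^\ell-u'^\ell\geq(us)^{\ell-1}.$$
Since $u^{\ell-1}>X^{1/2}$, this gives $s>X^{1/2}/h\geq X^{5/12}$. Hence $\sigma>5/12$.

Now suppose that $\sigma\geq4$, and set
$$b=\lfloor\sigma/4\rfloor\geq1,\qquad a=b+1+\lfloor\sigma\rfloor,\qquad N=a+b+1=2b+2+\lfloor\sigma\rfloor.$$
From $\lfloor\sigma\rfloor\leq4b+3$ we get $N\leq6b+5\leq11b$. We also have $N\leq\frac32\sigma+2\leq2\sigma$, and so $2\sigma+1-N\geq\frac12\sigma-1\geq\frac14\sigma$. We record that
\begin{equation}\label{eq_param}
N\leq11b,\qquad 2\sigma+1-N\geq\frac N8,\qquad b+1+\sigma-N<-b.
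\end{equation}
Put $t=h/X$ and $t'=h'/(Xs^\ell)$. Since $N\leq2\sigma<d'\leq X^{1/2}$, we have $Nt\leq X^{-5/12}\leq1/4$. Let $L$, $\alpha$, $A$, $B$ and $F$ be as in Lemma~\ref{lem_pade}, and consider
$$I=L^aX^b\Big(u^{\ell-1}u'\,B(t)-sX\,A(t)\Big).$$
We show that $I$ is a non-zero integer of absolute value less than $1$.

\emph{The number $I$ is an integer.} By Lemma~\ref{lem_pade}, both $L^aX^bB(t)$ and $L^aX^aA(t)$ are integers. Moreover,
$$sX^{b+1-a}=v^{d\sigma-d\lfloor\sigma\rfloor}$$
is an integer, because $d\sigma=(d'-d)/\ell$ is an integer and $\sigma\geq\lfloor\sigma\rfloor$. Hence $I\in\Z$.

\emph{The number $I$ is not zero.} We have $u^{\ell-1}u'=sX(1+t)^\alpha(1+t')^{1/\ell}$. Therefore
\begin{equation}\label{eq_I}
I=L^aX^{b+1+\sigma}(E_1+E_2),
\end{equation}
where
$$E_1=F(t)-A(t),\qquad E_2=F(t)\big((1+t')^{1/\ell}-1\big).$$
Note that $0<(1+t')^{1/\ell}-1\leq t'/2$ and $t'\leq hX^{-2\sigma-1}$. By \eqref{eq_pade},
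$$|E_1|\geq\tfrac12L^{-N}hX^{-N},\qquad|E_2|\leq\tfrac12\,4^NhX^{-2\sigma-1}.$$
Since $4L\leq\ell^4$ and $X\geq\ell^{400}$, \eqref{eq_param} gives
$$\frac{|E_2|}{|E_1|}\leq(4L)^NX^{N-2\sigma-1}\leq\big(4LX^{-1/8}\big)^N<1.$$
Hence $I\neq0$.

\emph{The number $I$ is small.} We have just seen that $|E_1+E_2|\leq2|E_1|$. Combining \eqref{eq_I}, \eqref{eq_pade} and \eqref{eq_param}, we get
$$|I|\leq2L^a(2h)^NX^{b+1+\sigma-N}\leq(2Lh)^NX^{-b}\leq\left(\frac{(2Lh)^{11}}X\right)^b.$$
Since $2L\leq\ell^3$ and $h\leq X^{1/12}$, the fraction is at most $\ell^{33}X^{-1/12}$. This is less than $1$ because $X\geq\ell^{400}$.

So $I$ is an integer with $0<|I|<1$, which is impossible. Therefore $\sigma<4$. \qed

\section{Ramsey theoretic consequences}\label{sec_appl}

We first complete the classification stated in the introduction. Its positive direction uses the following two results. The first is, at the time of writing, available as a preprint. Neither is used elsewhere in this paper.

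\begin{theorem}\label{thm_known}
For every finite coloring of $\N$:
\begin{enumerate}
\item \textup{(\cite{OpenAI})} there are $x,y\in\N$ such that $\{x,y,x+y,xy\}$ is monochromatic;
\item \textup{(\cite{Sah})} there are $x,y>1$ such that $\{x,y,xy,x^y\}$ is monochromatic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor_class}]
By Corollary~\ref{cor_pair}, a family containing both $x+y$ and $x^y$ is not Ramsey. Every other subfamily is contained in one of the two families of Theorem~\ref{thm_known}. Given a coloring and $n_0$, refine the coloring by giving each number below $n_0$ a color of its own, and apply that theorem. The resulting monochromatic set contains $x$ and $y$ and has at least two elements. Hence $x,y\geq n_0$.
\end{proof}

Most of the colors in Corollary~\ref{cor_pair} are spent on small numbers. If finitely many exceptions are allowed, far fewer are needed.

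\begin{proposition}\label{prop_colors}
There is a coloring of $\N$ with $32$ colors in which $\{x+y,x^y\}$ is monochromatic for only finitely many pairs $(x,y)$ with $x\geq2$. On the other hand, for every $2$-coloring of $\N$ and every $n_0$ there are $x,y\geq n_0$ such that $\{x+y,x^y\}$ is monochromatic.
\end{proposition}

\begin{proof}
Follow Section~\ref{sec_reduction} with $f(y)=g(y)=y$ and $q=2$. If $(x,y)$ is $2$-critical, then $x+y$ is a square and $y\leq\sqrt x$, so $x$ is not a square. Hence only odd $d$ occur in Lemma~\ref{lem_count}, and $\chi_1$ needs only five colors.

Color the non-squares by parity, and the squares by parity, $\chi_1$ and $\chi_2$. This uses $2+2\cdot5\cdot3=32$ colors. The argument of Section~\ref{subsec_mainproof} uses $\chi_1$ and $\chi_2$ only on squares. So it shows that a monochromatic pair has $\min\{x+y,x^y\}<T$. Only finitely many pairs with $x\geq2$ satisfy this.

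For the second statement, suppose that a $2$-coloring separates $x+y$ from $x^y$ for all $x,y\geq n_0$. Let $v\geq n_0$ and $y>n_0$. Both $v+2y$ and $v^2+y$ differ in color from $v^{2y}=(v^2)^y$, so they have the same color. Replacing $(v,y)$ by $(v+2,y-1)$ does not change $v+2y$. Hence $v^2+y$ and $v^2+y+(4v+3)$ have the same color.

The coloring is therefore eventually periodic with period $4v+3$, for every $v\geq n_0$. The periods $4n_0+3$ and $4n_0+7$ are coprime, so the coloring is eventually constant. This contradicts our assumption.
\end{proof}

We do not know the least number of colors that can replace $32$.

\section{Extensions and limitations}\label{sec_ext}

Hypothesis \eqref{eq_hyp} is used once, to ensure that $x+f(y)$ is an $\ell$-th power for a prime $\ell$ in a fixed finite set. Without it, we can still force $x+f(y)$ to be a perfect power when $g(y)\geq2$. However, its exponent may then vary from one representation $w=x^{g(y)}$ to another, and Theorem~\ref{thm_dioph} compares only powers with the same exponent. We have not been able to remove the hypothesis.

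We expect it to be unnecessary. Suppose that $v^d+h=u^\ell$ with $d\geq2$, $\ell\geq5$ and $1\leq h\leq X^{1/12}$, where $X=v^d$. After common factors are removed, the largest term of this equation is at least $X^{11/12}$, while the product of the primes involved is $O(X^{47/60})$. So the $abc$ conjecture predicts that there are only finitely many such solutions. An unconditional argument would have to deal with the following case.

\begin{question}
Is there a finite coloring of $\N$ in which $x+6y$ and $x^y$ have different colors for all sufficiently large $x$ and $y$?
\end{question}

\end{document}
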